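\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.6cm,right=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\Hw}{\widehat H^1_w(\widetilde M)}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\E}{\mathcal E}
\newcommand{\Pz}{\mathcal P_z}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the Duhamel-type principle]{A short proof of the Duhamel-type principle and of the fractional Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

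\begin{abstract}
Caselli and Gennaioli recently proved a Duhamel-type formula for the Caffarelli--Silvestre extension on complete Riemannian manifolds. We obtain it from a single integration by parts formula, in which no boundary terms appear thanks to Hardy's inequality.

The same formula gives direct proofs of their fractional Leibniz, Bochner, C\'ordoba--C\'ordoba and Kato identities, under the original hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give simpler proofs of the main results of Caselli and Gennaioli \cite{CG}. These express the failure of the rules of calculus for the fractional Laplacian in terms of the Caffarelli--Silvestre (CS) extension.

Our argument rests on one fact: integrating by parts against a finite-energy function with zero trace produces no boundary terms. Indeed, the metric $z^{-2}(g+dz^2)$ on $M\times(0,\infty)$ is complete. One family of cutoffs therefore handles $z\downarrow0$, $z\uparrow\infty$ and the ends of $M$ at once, and the error it creates is exactly the quantity that Hardy's inequality controls.

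The Duhamel-type formula follows by comparing two extensions of the same test function. The Leibniz and C\'ordoba--C\'ordoba identities reduce to the product and chain rules for first derivatives. Finally, the two Bochner-type defects of \cite{CG} agree for an algebraic reason, so only one of them has to be computed.

\subsection{Relation to prior work}

We use the extension of \cite{CS} in the spectral form of Stinga and Torrea \cite{ST}. All the identities below are taken from \cite{CG}; see \cite{Cas} for an application to the critical SQG equation. For $s=1/2$ on $\R^n$, the Leibniz identity also appears in work of Junge, Mei and Parcet \cite[Lemma C.1]{JMP}.

In \cite{CG}, the Duhamel-type formula comes from Green's second identity on truncated cylinders. This leaves two cutoff errors and four boundary terms, which are followed through three limits using the convergence of the Neumann data and a decay estimate for the extension. The Leibniz, Bochner and C\'ordoba--C\'ordoba identities then each require an auxiliary boundary value problem and a check at $z=\infty$. The Kato identity requires, in addition, the coarea formula and the Hardt--Simon theorem on level sets. We dispense with the decay estimates, the auxiliary problems, the second Bochner computation and the theory of level sets. The convergence of the Neumann data enters only in the Kato identity.

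Our tools are classical. The cutoff argument is Gaffney's \cite{Gaf}, its combination with Hardy's inequality is a standard device for weighted Sobolev spaces, and the link between the extension and hyperbolic metrics is known from \cite{ChG}. Extending the test function together with the data is the method of Lenzmann and Schikorra \cite{LS}, also used in \cite{CG}. The three-term weak form of the carr\'e du champ belongs to the theory of Dirichlet forms \cite{BH}. Mixed iterated carr\'es du champ of the Laplacian and a commuting nonlocal operator are used on the sphere in \cite{ISV}, and we claim no novelty for their symmetry. For Kato's inequality, compare \cite{CafSire} and, for the boundary contribution of the zero set, \cite{BP}.

\subsection{Main results}

Throughout, $(M,g)$ is a complete connected Riemannian $n$-manifold without boundary, $\tM:=M\times(0,\infty)$, $s\in(0,1)$ and $a:=1-2s$. The energy space $\Hw$, the fractional Poisson operator $\Pz$ and the constant $\beta_s$ are recalled in Section \ref{sec:frame}.

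\begin{theorem}[Duhamel-type formula]\label{thm:D}
Let $V\in\Hw$ be smooth in $\tM$, with $V(\cdot,0)=0$ and $F:=\widetilde{\dive}(z^a\tn V)\in L^1(\tM)$. Then the following limits exist in $\mathscr D'(M)$:
\[
-\lim_{z\downarrow0}z^a\partial_zV(\cdot,z)=\int_0^\infty\Pz\big(F(\cdot,z)\big)\,dz,
\qquad
\lim_{z\uparrow\infty}z^a\partial_zV(\cdot,z)=0 .
\]
\end{theorem}

The sum of these two identities is \cite[Proposition 1.1]{CG}. In particular, the term at infinity in that statement is always zero.

\subsection{Applications}

The next four statements are Theorems 1.2, 1.3, 1.5 and 1.8 of \cite{CG}; we do not revisit the consequences drawn from them there. Let $\Lambda^s:=-(-\Delta)^s$, in the spectral sense, and let
\[
Q(u,v):=\big\langle(-\Delta)^{s/2}u,(-\Delta)^{s/2}v\big\rangle,
\qquad u,v\in H^s(M):={\rm Dom}\big((-\Delta)^{s/2}\big).
\]
Whenever functions $u,v,\varphi$ on $M$ are given, $U,V,\Phi$ denote their CS extensions.

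\medskip
\noindent\textbf{$\bullet$ The Leibniz rule.} Set $\Gamma_1(u,v):=\frac12\big(\Lambda^s(uv)-u\Lambda^sv-v\Lambda^su\big)$. For $u,v\in H^s(M)$ this is the distribution\footnote{The last two terms are printed with the opposite sign in \cite{CG}. The signs here are the ones that agree with the definition for smooth functions, since $\langle\Lambda^su,w\rangle=-Q(u,w)$.}
\begin{equation}\label{eq:Gamma}
2\langle\Gamma_1(u,v),\varphi\rangle=\langle uv,\Lambda^s\varphi\rangle+Q(u,v\varphi)+Q(v,u\varphi),
\qquad\varphi\in C_c^\infty(M).
\end{equation}

\begin{theorem}[Fractional Leibniz rule]\label{thm:L}
For all $u,v\in H^s(M)$,
\[
\Gamma_1(u,v)=\beta_s\int_0^\infty\Pz\big(\tn U\cdot\tn V\big)\,z^a\,dz\qquad\text{in }\mathscr D'(M).
\]
When $u$ and $v$ are also smooth, equality holds at every point.
\end{theorem}

\noindent\textbf{$\bullet$ Bochner's formula.} The two defects to be computed are
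\[
\mathcal A(u):=\tfrac12\Delta\Gamma_1(u,u)-\Gamma_1(u,\Delta u),
\qquad
\mathcal B(u):=\tfrac12\Lambda^s|\nabla u|^2-\nabla u\cdot\nabla\Lambda^su .
\]

\begin{theorem}[Fractional Bochner formula]\label{thm:B}
Let $u\in C_c^\infty(M)$ satisfy $z^a\big(|\nabla^2U|^2+\Ric(\nabla U,\nabla U)\big)\in L^1(\tM)$. Then, at every point of $M$,
\[
\mathcal A(u)=\mathcal B(u)=\beta_s\int_0^\infty\Pz\Big(|\tn\nabla U|^2+\Ric(\nabla U,\nabla U)\Big)z^a\,dz,
\]
where $|\tn\nabla U|^2=|\nabla^2U|^2+|\nabla\partial_zU|^2$.
\end{theorem}

\noindent\textbf{$\bullet$ The C\'ordoba--C\'ordoba inequality.} The defect in the chain rule has a similar form.

\begin{theorem}[C\'ordoba--C\'ordoba remainder]\label{thm:C}
Let $u\in C_c^\infty(M)$ and $\phi\in C^2(\R)$, with $\phi(0)=0$ if $M$ is non-compact. Then, at every point of $M$,
\[
\Lambda^s(\phi(u))-\phi'(u)\Lambda^su=\beta_s\int_0^\infty\Pz\big(\phi''(U)|\tn U|^2\big)\,z^a\,dz .
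\]
\end{theorem}

\noindent\textbf{$\bullet$ Kato's inequality.} Here $\sgn(0)=0$, and $\langle\Lambda^s|u|,\varphi\rangle$ means $-Q(|u|,\varphi)$.

\begin{theorem}[Kato remainder]\label{thm:K}
For all $u\in C_c^\infty(M)$ and $\varphi\in{\rm Lip}_c(M)$,
\[
\big\langle\Lambda^s|u|-\sgn(u)\Lambda^su,\varphi\big\rangle
=2\beta_s\int_{\{U=0\}}|\tn U|\,\Phi\,z^a\,d\mathcal H^n+\int_{\{u=0\}}|\Lambda^su|\,\varphi\,d\mu .
\]
\end{theorem}

The appendix settles two points that are used in \cite{CG} without a separate argument: an exchange of $\Delta$ and $\Pz$ in Theorem \ref{thm:B} for non-compact $M$, and the passage from distributional to pointwise equality. Theorems \ref{thm:D} and \ref{thm:K} do not depend on it.

\section{Extension framework and the Duhamel-type formula}\label{sec:frame}

Our notation is as follows.

\begin{center}
\begin{tabular}{@{}p{0.13\linewidth}p{0.72\linewidth}@{}}
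$\nabla,\ \Delta,\ \mu$ & gradient, (nonpositive) Laplacian and volume of $M$.\\
$\langle f,h\rangle$ & $\int_Mfh\,d\mu$, or the corresponding duality.\\
$\|\cdot\|_p$ & norm of $L^p(M)$.\\
$\tn,\ \widetilde{\dive}$ & gradient $(\nabla,\partial_z)$ and divergence of the product $\tM$.\\
$\Ls V$ & $\widetilde{\dive}(z^a\tn V)=z^a\big(\Delta V+\partial_z^2V+\frac az\partial_zV\big)$.\\
$\E(V,W)$ & $\int_{\tM}\tn V\cdot\tn W\,z^a\,d\mu\,dz$, with $[V]:=\E(V,V)^{1/2}$.
\end{tabular}
\end{center}
\medskip

We usually omit $d\mu\,dz$. The space $\Hw$ consists of the $W\in L^2_{\rm loc}(\tM)$ with $[W]<\infty$; all its elements considered below are locally Lipschitz. Since $a<1$, Cauchy--Schwarz gives $\partial_zW(x,\cdot)\in L^1(0,1)$ for a.e.\ $x$. Hence the trace $W(x,0):=\lim_{z\downarrow0}W(x,z)$ exists a.e., and it respects products and compositions.

Let $P_t=e^{t\Delta}$ be the heat semigroup. The CS extension of $u\in H^s(M)$ is
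\begin{equation}\label{eq:P}
U(\cdot,z)=\Pz u:=\frac{z^{2s}}{4^s\Gamma(s)}\int_0^\infty P_tu\;e^{-z^2/4t}\,\frac{dt}{t^{1+s}} .
\end{equation}
Being an average of the $P_t$, the operator $\Pz$ is symmetric, preserves positivity, contracts every $L^p(M)$, and commutes with $\Delta$ on $C_c^\infty(M)$. By symmetry and Fubini's theorem,
\begin{equation}\label{eq:dual}
\int_{\tM}F\Phi=\Big\langle\int_0^\infty\Pz\big(F(\cdot,z)\big)dz,\ \varphi\Big\rangle
\qquad\text{for }F\in L^1(\tM),\ \varphi\in C_c^\infty(M).
\end{equation}

We recall the extension theorem \cite{CS,ST}. The function $U$ is smooth in $\tM$, solves $\Ls U=0$, and tends to $u$ in $L^2(M)$ as $z\downarrow0$. With $\beta_s:=2^{2s-1}\Gamma(s)/\Gamma(1-s)$, it satisfies
\begin{gather}
\beta_s[U]^2=Q(u,u),\label{eq:energy}\\
\beta_sz^a\partial_zU(\cdot,z)\to\Lambda^su\ \text{ in }L^2(M)\text{ as }z\downarrow0,\quad\text{if }u\in C_c^\infty(M).\label{eq:Neumann}
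\end{gather}
These facts follow from the spectral theorem. Indeed $\Pz=\psi(z\sqrt{-\Delta})$, where the Bessel profile $\psi(r)=2^{1-s}r^sK_s(r)/\Gamma(s)$ decays exponentially and satisfies $(r^a\psi')'=r^a\psi$, $\psi(0)=1$ and $\beta_sr^a\psi'\to-1$ at $0$. Consequently $\beta_s\int_0^\infty\big((\psi')^2+\psi^2\big)r^a\,dr=1$.

We also recall the semigroup formula
\begin{equation}\label{eq:semigroup}
\Lambda^sf=\frac{s}{\Gamma(1-s)}\int_0^\infty(P_tf-f)\,\frac{dt}{t^{1+s}} .
\end{equation}
For $f\in C_c^2(M)$ we have $\|P_tf-f\|_\infty\le\min\{t\|\Delta f\|_\infty,2\|f\|_\infty\}$, so $\Lambda^sf$ is bounded and continuous.

\subsection{Integration by parts without boundary terms}

\begin{lemma}\label{lem:key}
Let $V,W\in\Hw$ be locally Lipschitz, with $W(\cdot,0)=0$. Suppose that $\Ls V$ is a locally integrable function or a Radon measure, and that $W\Ls V$ is integrable or nonnegative. Then
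\[
\int_{\tM}W\,\Ls V=-\E(V,W).
\]
\end{lemma}

\begin{proof}
Minkowski's inequality, applied to $W(x,z)/z=\int_0^1(\partial_zW)(x,tz)\,dt$, gives Hardy's inequality
\begin{equation}\label{eq:Hardy}
\Big(\int_{\tM}\frac{W^2}{z^2}\,z^a\Big)^{1/2}\le[W]\int_0^1t^{s-1}\,dt=\frac{[W]}s .
\end{equation}
Let $d$ be the distance from a fixed point of $M$, and put
\[
\rho:=\log\frac{1+d^2+z^2}{z},\qquad\zeta_k:=\Big(1-\frac\rho k\Big)^+ .
\]
Then $\zeta_k\uparrow1$, and $\zeta_k$ has compact support in $\tM$ because $M$ is complete. Moreover $|\tn\rho|^2=z^{-2}-4(1+d^2+z^2)^{-2}$ a.e., so $|\tn\zeta_k|\le1/(kz)$. Testing $\Ls V$ with $\zeta_kW$, we get
\[
\Big|\int_{\tM}\zeta_kW\Ls V+\int_{\tM}\zeta_k\tn V\cdot\tn W\,z^a\Big|
=\Big|\int_{\tM}W\,\tn V\cdot\tn\zeta_k\,z^a\Big|\le\frac{[V][W]}{ks}.
\]
Let $k\to\infty$, using dominated or monotone convergence.
\end{proof}

\subsection{Proof of the Duhamel-type formula}

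\begin{proof}[Proof of Theorem \ref{thm:D}]
\emph{The limit at zero.} Fix $\varphi\in C_c^\infty(M)$, and let $\chi=\chi(z)\in C_c^\infty([0,\infty))$ equal $1$ near $0$. Both $V$ and $\Phi-\chi\varphi$ have zero trace, so Lemma \ref{lem:key} gives
\[
\E(\Phi,V)=0,\qquad\int_{\tM}F(\Phi-\chi\varphi)=-\E(V,\Phi-\chi\varphi)=\E(V,\chi\varphi).
\]
Therefore
\begin{equation}\label{eq:D}
\int_{\tM}F\Phi=\int_{\tM}\widetilde{\dive}\big(\chi\varphi\,z^a\tn V\big)=-\lim_{\ep\downarrow0}\big\langle\ep^a\partial_zV(\cdot,\ep),\varphi\big\rangle .
\end{equation}
The last step is the divergence theorem on $M\times[\ep,\infty)$, where the vector field has compact support. By \eqref{eq:dual}, this is the first assertion.

Since $\Phi(\cdot,z)$ is bounded in $L^2(M)$ as well as in $L^\infty(M)$, the same proof gives \eqref{eq:D} for $F\in L^1(\tM)+L^1((0,\infty);L^2(M))$.

\smallskip
\emph{The limit at infinity.} We apply \eqref{eq:D}, with $s=1/2$, to the odd part of $V$ about the height $R$. Take $\kappa\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$, and extend $Y:=\kappa(z/R)V$ by zero to $M\times\R$. Then
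\[
(\Delta+\partial_z^2)Y=\kappa(z/R)z^{-a}F+G,
\qquad|G|\le\frac CR\Big(|\partial_zV|+\frac{|V|}z\Big)\mathbf 1_{\{R/2<z<2R\}},
\]
and $\int\|G(\cdot,z)\|_2\,dz\le CR^{s-1}[V]$ by Cauchy--Schwarz and \eqref{eq:Hardy}. The function $Y(x,R+t)-Y(x,R-t)$ has finite unweighted energy on $\{t>0\}$. At $t=0$ it vanishes and has $t$-derivative $2\partial_zV(x,R)$. So \eqref{eq:D} with $s=1/2$, multiplied by $R^a$, yields
\[
\big|\big\langle R^a\partial_zV(\cdot,R),\varphi\big\rangle\big|
\le C\|\varphi\|_\infty\int_{\{z>R/2\}}|F|+CR^{-s}\|\varphi\|_2[V],
\]
which tends to $0$ as $R\uparrow\infty$.
\end{proof}

\section{Proof of the main results}

If $u\in H^s(M)$, Lemma \ref{lem:key} shows that $\E(U,W)$ depends only on the trace of $W$. Replacing $W$ by the CS extension of its trace and polarizing \eqref{eq:energy}, we obtain the weak form of the extension theorem:
\begin{equation}\label{eq:weak}
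Q(u,w)=\beta_s\,\E(U,W)\qquad\text{for \emph{any} }W\in\Hw\text{ with trace }w\in H^s(M).
\end{equation}
We may thus extend a product by the product of the extensions. Note that the bounded elements of $\Hw$ are stable under products and under composition with $C^1$ functions.

\subsection{The Leibniz rule: proof of Theorem \ref{thm:L}}

\begin{proof}[Proof of Theorem \ref{thm:L}]
For $u,v,\varphi\in C_c^\infty(M)$, formulas \eqref{eq:Gamma}, \eqref{eq:weak} and the product rule give
\begin{equation}\label{eq:L}
\begin{aligned}
\langle\Gamma_1(u,v),\varphi\rangle
&=\frac{\beta_s}2\Big(\E(U,V\Phi)+\E(V,U\Phi)-\E(\Phi,UV)\Big)\\
&=\beta_s\int_{\tM}\Phi\,\tn U\cdot\tn V\,z^a .
\end{aligned}
\end{equation}
For fixed $\varphi$, the first and last expressions are bounded bilinear forms on $H^s(M)$. For the last, use \eqref{eq:energy}. For the first, use that $\Lambda^s\varphi\in L^\infty$, and that multiplication by $\varphi$ is bounded on $L^2$ and $H^1$, hence on $H^s$ by interpolation.

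Now $C_c^\infty(M)$ is dense in $H^1(M)$ by completeness, and $H^1(M)$ is dense in $H^s(M)$ by the spectral theorem. So the two forms agree on $H^s(M)$, and \eqref{eq:dual} gives the identity in $\mathscr D'(M)$. If $u,v$ are smooth, both of its sides are continuous by Lemma \ref{lem:cont}.
\end{proof}

\subsection{Bochner's formula: proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $f\in C_c^\infty(M)$ we have $\Delta^j\Lambda^sf=\Lambda^s\Delta^jf\in L^2(M)$ for all $j$, so $\Lambda^sf$ is smooth. Expanding the definition of $\mathcal A$ gives
\[
4\mathcal A(u)=\Delta\Lambda^s(u^2)+2u\,\Lambda^s\Delta u-2\Delta(u\Lambda^su)-2\Lambda^s(u\Delta u)+2\,\Delta u\,\Lambda^su .
\]
Since $2\nabla f\cdot\nabla h=\Delta(fh)-f\Delta h-h\Delta f$, the expansion of $4\mathcal B(u)$ is the same with $\Delta$ and $\Lambda^s$ exchanged. These operators commute, so $\mathcal A(u)=\mathcal B(u)$.

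To compute $\mathcal A(u)$, set $\mathcal R:=|\tn\nabla U|^2+\Ric(\nabla U,\nabla U)$. The classical Bochner formula for $U(\cdot,z)$ and the product rule for $\Delta\big((\partial_zU)^2\big)$ give
\begin{equation}\label{eq:slice}
\tfrac12\Delta|\tn U|^2-\tn U\cdot\tn\Delta U=\mathcal R .
\end{equation}
As $\Delta U$ is the CS extension of $\Delta u$, it has finite energy, and
\[
\int_{\tM}|\nabla\partial_zU|^2z^a=-\int_{\tM}\partial_zU\,\partial_z\Delta U\,z^a\le[U][\Delta U].
\]
Hence $z^a\mathcal R\in L^1(\tM)$ by the hypothesis, and $z^a\Delta|\tn U|^2\in L^1(\tM)$ by \eqref{eq:slice}. For $\varphi\in C_c^\infty(M)$, two applications of \eqref{eq:L} now give
\[
\langle\mathcal A(u),\varphi\rangle
=\beta_s\int_{\tM}\Big(\tfrac12|\tn U|^2\Delta\Phi-\Phi\,\tn U\cdot\tn\Delta U\Big)z^a
=\beta_s\int_{\tM}\Phi\,\mathcal R\,z^a .
\]
In the last step we moved $\Delta$ from $\Phi$ to $|\tn U|^2$ on a.e.\ slice $M\times\{z\}$. For non-compact $M$ this is justified by Lemma \ref{lem:Green}, with $(f,w,h)=(|\tn U|^2,U,\Phi)(\cdot,z)$; here $\partial_zU(\cdot,z)$ is bounded, as one sees by differentiating \eqref{eq:P}. We conclude by \eqref{eq:dual} and Lemma \ref{lem:cont}.
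\end{proof}

\subsection{The C\'ordoba--C\'ordoba remainder: proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\varphi\in C_c^\infty(M)$. Then $\phi(u)\in C^2_c(M)$ and $\phi'(u)\varphi\in C_c^1(M)$, so \eqref{eq:weak} and the chain rule give
\begin{align*}
\big\langle\Lambda^s(\phi(u))-\phi'(u)\Lambda^su,\varphi\big\rangle
&=\beta_s\Big(\E\big(U,\phi'(U)\Phi\big)-\E\big(\Phi,\phi(U)\big)\Big)\\
&=\beta_s\int_{\tM}\Phi\,\phi''(U)|\tn U|^2z^a .
\end{align*}
Again \eqref{eq:dual} and Lemma \ref{lem:cont} finish the proof.
\end{proof}

\subsection{The Kato remainder: proof of Theorem \ref{thm:K}}

\begin{proof}[Proof of Theorem \ref{thm:K}]
We first check that, in $\mathscr D'(\tM)$,
\[
\Ls|U|=\sigma:=2z^a|\tn U|\;\mathcal H^n|_{\{U=0\}} .
\]
Let $0\le\xi\in C_c^\infty(\tM)$ and $\theta_\delta:=\min\{1,(|\tn U|/\delta-1)^+\}$. Near the support of $\theta_\delta\xi$, the set $\{U=0\}$ is a smooth hypersurface. The divergence theorem on its two sides gives $-\E(|U|,\theta_\delta\xi)=\int\theta_\delta\xi\,d\sigma$. As $\delta\downarrow0$, we have $\theta_\delta\uparrow\mathbf 1_{\{\tn U\ne0\}}$ and
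\[
|\tn U||\tn\theta_\delta|\le2|\tn^2U|\,\mathbf 1_{\{\delta<|\tn U|<2\delta\}}\to0\qquad\text{in }L^1_{\rm loc}(\tM).
\]
Thus $-\E(|U|,\xi)=\int\xi\,d\sigma$, as claimed. In particular $\sigma$ is locally finite.

By linearity we may assume $\varphi\ge0$. Put $\tau_\ep:=\min\{1,(z/\ep)^{2s}\}$. The function $\tau_\ep\Phi\ge0$ has finite energy and zero trace, so Lemma \ref{lem:key} gives
\begin{equation}\label{eq:K}
\beta_s\int_{\tM}\tau_\ep\Phi\,d\sigma
=-\beta_s\int_{\tM}\tau_\ep\tn|U|\cdot\tn\Phi\,z^a-\frac1t\int_0^\ep\big\langle\partial_z|U|,\Phi\big\rangle\,dz,
\qquad t:=\frac{\ep^{2s}}{2s\beta_s}.
\end{equation}
Let $\ep\downarrow0$. The left side increases to $\beta_s\int\Phi\,d\sigma$, and the first term on the right tends to $-Q(|u|,\varphi)$ by \eqref{eq:weak}. By \eqref{eq:Neumann}, we have $\|\partial_zU(\cdot,z)\|_2=O(z^{2s-1})$ and $U(\cdot,\ep)=u+t\Lambda^su+o(t)$ in $L^2(M)$. Since $\Phi(\cdot,z)\to\varphi$ in $L^2(M)$, it follows that
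\begin{align*}
\frac1t\int_0^\ep\big\langle\partial_z|U|,\Phi\big\rangle\,dz
&=\Big\langle\frac{|u+t\Lambda^su|-|u|}t,\varphi\Big\rangle+o(1)\\
&\longrightarrow\big\langle\sgn(u)\Lambda^su+\mathbf 1_{\{u=0\}}|\Lambda^su|,\ \varphi\big\rangle
\end{align*}
by dominated convergence. Inserting these limits in \eqref{eq:K} proves the theorem.
\end{proof}

\appendix
\section{}

Green's identity for merely integrable functions requires care, since a complete manifold may carry nonconstant $L^1$ harmonic functions \cite{Chung}. In our case it holds, with no curvature bound, because $f$ is essentially the squared gradient of a bounded function. The function $\theta$ below is a test function of the kind used for equations with $L^1$ data, as in \cite{BG}.

\begin{lemma}\label{lem:Green}
Let $f,w,h\in C^\infty(M)$ satisfy $f,\Delta f\in L^1$, $\;w,h\in H^1\cap L^\infty$ and $\Delta w,\Delta h\in L^\infty$. If $f-|\nabla w|^2$ is nonnegative and bounded, then $\langle f,\Delta h\rangle=\langle\Delta f,h\rangle$.
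\end{lemma}

\begin{proof}
Put $q:=f+w^2\in L^1$, $\theta:=1-(1+f)^{-1/2}$, and
\[
J:=f^2+\frac{|\nabla f|^2}{2(1+f)^{3/2}},\qquad X:=fw\nabla w+\Big(\theta-\frac{w^2}2\Big)\nabla f .
\]
We claim that $J\in L^1$. A direct computation gives
\[
\dive X-J=f\big(|\nabla w|^2-f+w\Delta w\big)+\Big(\theta-\frac{w^2}2\Big)\Delta f\in L^1 .
\]
Moreover $|\theta-w^2/2|\le C\min\{1,q^{1/2}\}$, $\;|\nabla f|\le C(1+f^{3/4})J^{1/2}$ and $|\nabla w|^2\le f\le\min\{q,J^{1/2}\}$. Therefore
\[
|X|\le C\big(q^{1/2}J^{1/2}+q^{1/4}J^{3/4}\big).
\]
Let $\eta_k:=(1-d/k)^+$, $k\ge1$, with $d$ the distance from a fixed point. Integration by parts and Young's inequality yield
\[
\int_M\eta_k^4J\,d\mu\le\|\dive X-J\|_1+4\int_M\eta_k^3|X|\,d\mu\le C+\frac12\int_M\eta_k^4J\,d\mu,
\]
with $C$ independent of $k$. This proves the claim.

The field $Z:=f\nabla h-h\nabla f$ satisfies $|Z|\le C(|\nabla h|+|h|+f)J^{1/2}\in L^1$, and $\dive Z=f\Delta h-h\Delta f\in L^1$. It remains to let $k\to\infty$ in $|\langle\dive Z,\eta_k\rangle|\le\|Z\|_1/k$.
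\end{proof}

\begin{lemma}\label{lem:cont}
\emph{(i)} Let $f\in C^\infty(M)\cap L^p(M)$, $p\in\{1,2\}$. Then the distribution $\Lambda^sf\colon\varphi\mapsto\langle f,\Lambda^s\varphi\rangle$ is a smooth function. Moreover, $\Pz f$ and $z^a\partial_z\Pz f$ are bounded in $C^j(K)$, uniformly in $z>0$, for every $j$ and every compact $K\subset M$.

\emph{(ii)} Let $F\in L^1(\tM)$ satisfy $|F|\le C_K(z^a+z^{-a})$ on $K\times(0,1)$ for every compact $K$. Then $\int_0^\infty\Pz(F(\cdot,z))\,dz$ converges at every point and is continuous on $M$.
\end{lemma}

For smooth $u$ and $v$, part (i) shows that the bound required in (ii) holds for $z^a\tn U\cdot\tn V$, $z^a\mathcal R$ and $z^a\phi''(U)|\tn U|^2$. These are the three cases used above.

\begin{proof}
Fix a relatively compact open set $B\supset K$. We use the standard interior estimate for the heat equation: for $r\le r_0(K,B)$, a solution $h$ on $B\times(t-r^2,t]$ satisfies
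\begin{equation}\label{eq:interior}
\sup_K|\nabla^jh(\cdot,t)|\le C_jr^{-n-j}\sup_{t-r^2<\tau\le t}\|h(\cdot,\tau)\|_{L^1(B)} .
\end{equation}

(i) We claim that $\|P_tf-f\|_{C^j(K)}\le C\min\{t,1\}$. By a partition of unity, it suffices to treat two cases. If $f\in C_c^\infty(M)$, use elliptic regularity and $\|\Delta^m(P_tf-f)\|_2\le C_m\min\{t,1\}$. If $f=0$ on $B$, then $P_tf$, extended by zero to $t\le0$, solves the heat equation on $B\times\R$ and is bounded in $L^1(B)$. So \eqref{eq:interior} bounds both $P_tf$ and $\partial_tP_tf=\Delta P_tf$ in $C^j(K)$, and the claim follows.

The claim bounds the average $\Pz f$. It also shows that \eqref{eq:semigroup} converges in every $C^j(K)$, and that integral represents $\Lambda^sf$ by Fubini's theorem. Finally, it bounds
\[
z^a\partial_z\Pz f=\frac1{4^s\Gamma(s)}\int_0^\infty(P_tf-f)\Big(2s-\frac{z^2}{2t}\Big)e^{-z^2/4t}\,\frac{dt}{t^{1+s}} .
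\]

(ii) The heat kernel $H(\cdot,y,\cdot)$ has mass at most $1$ at each time. Extended by zero to $t\le0$, it solves the heat equation away from $(y,0)$. By \eqref{eq:interior} and then \eqref{eq:P}, for $x\in K$,
\[
H(x,y,t)\le C\big(1+t^{-n/2}\mathbf 1_B(y)\big),\qquad\Pz(x,y)\le C\big(1+z^{-n}\mathbf 1_B(y)\big).
\]
By dominated convergence, $\Pz(F(\cdot,z))$ is thus continuous on $K$ for a.e.\ $z$. For $z<1$ we estimate the contribution of $B$ by $L^\infty$-contractivity, and elsewhere we use the kernel bound. This gives
\[
\sup_K|\Pz(F(\cdot,z))|\le C\|F(\cdot,z)\|_1+C(z^a+z^{-a})\mathbf 1_{\{z<1\}} .
\]
The right side is integrable in $z$ because $|a|<1$, so dominated convergence applies once more.
\end{proof}

\end{document}
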